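# The exact finite atomic norm on Hardy spaces, and the operators bounded on atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meda, Sjögren and Vallarino proved that the norm defined by finite combinations of $(1,\infty)$-atoms is equivalent to the $H^1$ norm on continuous functions. We compute the finite $(p,\infty)$-atomic quasi-norm exactly, for every function in its domain and every $0<p\le1$. We deduce that it equals the atomic $H^p$ quasi-norm on Riemann integrable functions, and that even equivalence fails on every larger subspace. We then describe all linear operators into $p$-Banach spaces that are uniformly bounded on atoms, and determine all quasi-Banach targets for which such operators automatically extend to $H^p(\mathbb R^n)$. The formula also holds on doubling metric spaces, for $p$ near $1$.

## 1. Introduction

### 1.1 Setting

Scalars are complex, and balls are closed unless stated otherwise. We treat two settings at once.

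* **(E)** $X=\mathbb R^n$, $\mu$ is Lebesgue measure, and $0<p\le 1$. We fix an integer $s\ge\lfloor n(1/p-1)\rfloor$, and $\mathcal P$ is the space of polynomials of degree at most $s$.
* **(M)** $X$ is a complete unbounded metric space with a doubling Borel measure $\mu$ without point masses. The space $\mathcal P$ consists of the constants, and $Q/(Q+\eta)<p\le1$. Here $Q$ is the upper dimension of $X$ and $\eta$ is the smoothness index of its wavelets, as in [HH].

In both settings balls are compact.

Let $F$ be the space of compactly supported $L^\infty$ functions orthogonal to $\mathcal P$. It is the span of the $(p,\infty)$-atoms, which we simply call *atoms*. Let $F_c$ be the subspace of continuous functions in $F$.

A *decomposition* of $f$ is a finite or countable representation
$$f=\sum_j b_j,\qquad b_j\in F,\qquad |b_j|\le h_j1_{B_j}\ \text{ a.e.},$$
with specified balls $B_j$ and numbers $h_j\ge0$, whose *cost* $\sum_jh_j^p\mu(B_j)$ is finite. We allow $b_j=0$. Equivalently, $f=\sum\lambda_ja_j$ with atoms $a_j$ and $\lambda_j=h_j\mu(B_j)^{1/p}$. Convergence is in $\mathcal S'$ in (E), and in the sense of Coifman and Weiss [CW] in (M). Put
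$$W_N=\sum_{j\le N}h_j1_{B_j},\qquad W=\sum_jh_j1_{B_j}.$$

Let $\|f\|_{H^p}^p$ be the infimum of the cost over all decompositions, and let $\|f\|_{\rm fin}^p$ be the infimum over finite ones. Both quantities are subadditive, and $\|f\|_{H^p}\le\|f\|_{\rm fin}$.

A *$p$-Banach space* is a quasi-Banach space in which $\|\cdot\|^p$ is subadditive. A space is *$p$-normable* if it has an equivalent quasi-norm of this kind. A quasi-Banach space $Y$ has the *extension property* if every linear map $T:F\to Y$ that is uniformly bounded on atoms extends to a bounded operator $H^p\to Y$.

### 1.2 Previously known results

Meyer showed that $\|\cdot\|_{\rm fin}$ and $\|\cdot\|_{H^p}$ are not equivalent on $F$; see [MTW, B]. Bownik [B] deduced that $\mathbb C$ fails the extension property when $p=1$.

Meda, Sjögren and Vallarino [MSV, Theorem 3.1] proved that on $\mathbb R^n$, for $p=1$,
$$\|f\|_{\rm fin}\le C\|f\|_{H^p}\qquad(f\in F_c).\tag{1.1}$$
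They also proved the analogous estimate for $(1,q)$-atoms, $1<q<\infty$, without continuity, and indicated the extension to $p<1$. Yang and Zhou [YZ] independently proved the extension theorem for $(p,2)$-atoms.

These results have been carried to many other settings:

* spaces of homogeneous type [GLY, MM, HH];
* weighted and Musielak–Orlicz Hardy spaces [BLYZ, Ky];
* Hardy spaces built on other function lattices [YHYY, HL].

In all these versions, either $q<\infty$ or $f$ is continuous.

Ricci and Verdera [RV] described the dual and the completion of $F$ on $\mathbb R^n$ by means of Gelfand theory. They proved that every *Banach* space has the extension property when $p<1$. This does not cover the natural target $L^p$, or any $L^r$ with $r<1$, since these spaces have trivial duals.

### 1.3 New results

For $f\in L^\infty$ define the *upper envelope* and the *oscillation* by
$$f^*(x)=\lim_{r\to0}\|f\|_{L^\infty(B(x,r))},\qquad \omega f(x)=\lim_{r\to0}\|f-f(x)\|_{L^\infty(B(x,r))}.$$
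Let $\mathcal R=\{f\in F:\omega f=0\text{ a.e.}\}$. On $\mathbb R^n$ these are the elements of $F$ that have a Riemann integrable representative (see §2).

**Theorem A.** *In both settings, every $f\in F$ satisfies*
$$\boxed{\ \|f\|_{\rm fin}^p=\inf\Big\{\sum_jh_j^p\mu(B_j)+\int_X\Big(f^*-\sum_jh_j1_{B_j}\Big)_+^p\,d\mu\Big\}\ }\tag{1.2}$$
*where the infimum is over all decompositions of $f$, finite or infinite. In particular,*
$$\max\big\{\|f\|_{H^p}^p,\ \|f^*\|_p^p\big\}\ \le\ \|f\|_{\rm fin}^p\ \le\ \|f\|_{H^p}^p+\big\|f^*-|f|\big\|_p^p .\tag{1.3}$$

The two outer terms of (1.3) differ by a factor of at most $2$, whatever $p$ and $X$ are.

**Corollary B.**

1. *We have $\|f\|_{\rm fin}=\|f\|_{H^p}$ for every $f\in\mathcal R$. The same holds for every $f\in F$ whose modulus agrees a.e. with an upper semicontinuous function.*
2. *If the two quasi-norms are equivalent on a subspace $V$ with $F_c\subset V\subset F$, then $V\subset\mathcal R$.*
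3. *Neither coefficient $1$ on the right of (1.3) can be lowered, even if the other is increased.*

**Theorem C.** *Let $Y$ be a $p$-Banach space, and let $T:F\to Y$ be linear with $\|Ta\|\le A$ for all atoms $a$. There is a unique splitting $T=\widetilde T|_F+S$ into linear maps $\widetilde T:H^p\to Y$ and $S:F\to Y$ such that*
$$\|\widetilde Tf\|\le A\|f\|_{H^p},\qquad \|Sf\|\le A\|\omega f\|_p .$$
*In particular $T=\widetilde T$ on $\mathcal R$, and $T$ extends boundedly to $H^p$ if and only if $S=0$. Conversely, every such sum is uniformly bounded on atoms.*

**Theorem D.** *In setting (E), a quasi-Banach space $Y$ has the extension property if and only if both of the following hold:*

1. *$Y$ is $p$-normable;*
2. *there is no nonzero bounded linear operator $L^p(0,1)\to Y$.*

*In setting (M), a $p$-normable $Y$ has the extension property if and only if (2) holds.*

Theorem D contains Bownik's counterexample and the Ricci–Verdera extension theorem. On $\mathbb R^n$ it shows that
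$$L^r(\mathbb R^n)\text{ has the extension property}\iff p<\min(1,r).$$
So uniform boundedness on atoms does not imply $H^p$–$L^p$ boundedness for any $p\le1$. Our counterexample can even be chosen to commute with translations and dilations (Proposition 6).

The main step towards Theorem A is a *finite domination principle*, Proposition 3. For $p=1$, §6 proves this principle on every measure space, with no metric or doubling hypothesis.

To my knowledge these results are new, apart from the special cases credited above. The easy bound $\|f^*\|_p\le\|f\|_{\rm fin}$ is the idea behind Meyer's example.

### 1.4 Results used

We use two known facts about Hardy spaces, valid in both settings.

**(K1)** For each ball $D$ there is $C_D$ such that $\|g\|_{H^p}\le C_D\|g\|_2$ for all $g\in F$ supported in $D$. This holds because $(p,2)$-atoms and $(p,\infty)$-atoms define equivalent quasi-norms; see [CW, Theorem A] and [Ky, Theorem 3.1].

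**(K2)** Inequality (1.1) holds. For (E), see [MSV] and [Ky, Theorem 3.4(ii)] with $\varphi(x,t)=t^p$. For (M), see [HH, Section 7].

Some of these references use open balls, which changes the quasi-norms only by bounded factors.

## 2. Preliminaries

We abbreviate upper and lower semicontinuous to u.s.c. and l.s.c.

### Envelope and oscillation

Let $m_r(x)$ be the essential supremum of $|f|$ on the open ball with centre $x$ and radius $r$. Then $m_r$ is l.s.c., and $m_r\downarrow f^*$ as $r\downarrow0$. Since $f^*(y)\le m_r(x)$ when $d(x,y)<r$, the function $f^*$ is u.s.c. At Lebesgue points, $|f|\le f^*$. Directly from the definition,
$$|f|\le u\ \text{a.e., with }u\text{ u.s.c.}\quad\Longrightarrow\quad f^*\le u\ \text{everywhere}.\tag{2.1}$$

The function $(x,z)\mapsto(f-z)^*(x)$ is u.s.c. in $x$ and $1$-Lipschitz in $z\in\mathbb C$, hence Borel. So $\omega f$ is measurable and well defined a.e. For bounded continuous $\varphi$, the triangle inequality gives, a.e.,
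$$|f^*-\omega f|\le|f|,\quad \omega(f+g)\le\omega f+\omega g,\quad \omega(f+\varphi)=\omega f,\quad\omega(\varphi f)=|\varphi|\,\omega f.\tag{2.2}$$
In particular,
$$0\le f^*-|f|\le\omega f\le2f^*,\qquad\text{and}\qquad\|\omega a\|_p\le2\ \text{ for every atom }a.\tag{2.3}$$

If $f$ has a representative that is continuous at almost every point, then $\omega f=0$ a.e. Conversely, let $f$ be real with $\omega f=0$ a.e. Let $\overline f(x)$ and $\underline f(x)$ be the limits as $r\to0$ of the essential supremum and essential infimum of $f$ on $B(x,r)$. Then $\overline f$ is u.s.c., $\underline f$ is l.s.c., and $\underline f\le\overline f$ everywhere. Both equal $f$ a.e., and $\overline f$ is continuous wherever the two agree. Lebesgue's criterion now gives the description of $\mathcal R$ stated in §1.3.

### Correcting moments

For every ball $B$ there is a linear map $\Pi_B$ from $L^1(B)$ to the continuous functions on $X$ supported in $B$, such that
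$$g-\Pi_Bg\perp\mathcal P,\qquad \Pi_Bg=0\ \text{ if }g\perp\mathcal P,\qquad\|\Pi_Bg\|_\infty\le\frac C{\mu(B)}\int_B|g|\,d\mu.\tag{2.4}$$
The constant $C$ does not depend on $B$.

In (E), for the unit ball, choose continuous functions $\theta_\alpha$ supported in it and biorthogonal to the monomials $x^\alpha$, $|\alpha|\le s$. Put $\Pi_Bg=\sum_\alpha(\int gx^\alpha)\theta_\alpha$. For other balls, translate and dilate.

In (M), for $B=B(x,r)$, put $\theta=(1-d(x,\cdot)/r)_+$ and $\Pi_Bg=\theta\int g\big/\int\theta$. The bound in (2.4) follows from doubling.

### Continuous approximants

Given $f\in F$, choose continuous $g_k\to f$ in $L^2$, all supported in one ball $D$. Set $f_k=g_k-\Pi_Dg_k$. Since $\Pi_Dg_k=\Pi_D(g_k-f)\to0$ uniformly, (K1) gives
$$f_k\in F_c,\qquad\|f-f_k\|_p\to0,\qquad\|f-f_k\|_{H^p}\to0.\tag{2.5}$$
In particular, $F_c$ is dense in $H^p$.

**Lemma 1.** *Let $f\in F$. Then $\|f^*\|_p\le\|f\|_{\rm fin}$. Every decomposition of $f$ satisfies $|f|\le W$ a.e., and $\|f\|_p\le\|f\|_{H^p}$.*

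*Proof.* Since $p\le1$, the integral $\int W^p$ is at most the cost of the decomposition. For a finite decomposition $W$ is u.s.c., so $f^*\le W$ by (2.1). This proves the first claim.

By the first claim, (K2) and (2.5),
$$\|f\|_p=\lim_k\|f_k\|_p\le C\lim_k\|f_k\|_{H^p}=C\|f\|_{H^p}.$$
Given any decomposition, apply this inequality to $f-\sum_{j\le N}b_j\in F$. It shows that $\sum b_j$ converges to $f$ in $L^p$. Hence $|f|\le W$ a.e., and the last claim follows. ∎

## 3. Proof of Theorem A

We first prove an estimate with unspecified constants. It will be applied only to a small error term.

**Lemma 2.** *For every $f\in F$, $\ \|f\|_{\rm fin}^p\le C\big(\|f\|_{H^p}^p+\|f^*\|_p^p\big)$.*

*Proof.* Let $\{x_i\}$ be a maximal $\delta$-separated subset of $\operatorname{supp}f$. The balls $B_i=B(x_i,\delta)$ are finitely many and cover $\operatorname{supp}f$. By doubling, their overlap is bounded independently of $\delta$. Partition $\operatorname{supp}f$ into Borel sets $E_i\subset B_i$, and put
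$$g=\sum_i\Pi_{B_i}(f1_{E_i}).$$
By (2.4),
$$f-g=\sum_i\big(f1_{E_i}-\Pi_{B_i}(f1_{E_i})\big)$$
is a finite decomposition with heights $h_i=C\|f\|_{L^\infty(B_i)}$. Since $h_i\le Cm_{3\delta}$ on $B_i$, bounded overlap gives
$$\|f-g\|_{\rm fin}^p\le C\|m_{3\delta}\|_p^p.$$
Moreover $g\in F_c$. Using (K2) and $\|g\|_{H^p}^p\le\|f\|_{H^p}^p+\|f-g\|_{\rm fin}^p$, we obtain
$$\|f\|_{\rm fin}^p\le\|f-g\|_{\rm fin}^p+C\|g\|_{H^p}^p\le C\|m_{3\delta}\|_p^p+C\|f\|_{H^p}^p.$$
Let $\delta\to0$ and use dominated convergence. ∎

**Proposition 3 (finite domination).** *Let $f\in F$ have a decomposition such that $|f|\le W_N$ a.e. for some finite $N$. Then*
$$\|f\|_{\rm fin}^p\le\sum_jh_j^p\mu(B_j).$$

*Proof.* We may assume that the decomposition is infinite. The hypothesis remains true when $N$ increases. Fix such an $N$, and put
$$r=f-\sum_{j\le N}b_j\in F,\qquad t_N=\sum_{j>N}h_j^p\mu(B_j).$$
By Lemma 1,
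$$\|r\|_p^p\le\|r\|_{H^p}^p\le t_N.$$
The envelope $r^*$ need not be small. We shall absorb the part of $r$ responsible for this into the first $N$ terms.

Let $D$ be a ball containing $B_1,\dots,B_N$. Both $f$ and $r$ vanish a.e. off $D$. Given $\varepsilon>0$, Lusin's theorem provides a compact set $K\subset D$ such that $\mu(D\setminus K)<\varepsilon$ and $r|_K$ is continuous. For $j\le N$ define
$$\beta_j=b_j1_K+\frac{h_j1_{B_j}}{W_N}\,f\,1_{X\setminus K},$$
where the quotient is $0$ on $\{W_N=0\}$. Because $|f|\le W_N$,
$$|\beta_j|\le h_j1_{B_j},\qquad f=\sum_{j\le N}\beta_j+r1_K.$$

In the rest of the proof, $o(1)$ refers to $\varepsilon\to0$ with $N$ fixed. Put
$$c_j=\Pi_{B_j}\beta_j=\Pi_{B_j}(\beta_j-b_j).$$
Since $\|\beta_j-b_j\|_1\le2h_j\varepsilon$, we have $\|c_j\|_\infty=o(1)$. Now
$$f=\sum_{j\le N}(\beta_j-c_j)+e,\qquad e=r1_K+\sum_{j\le N}c_j.\tag{3.1}$$
Each $\beta_j-c_j$ belongs to $F$ and is bounded in modulus by $(h_j+\|c_j\|_\infty)1_{B_j}$. In particular $e\in F$.

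The function $e-r\in F$ is supported in $D$, and $\|e-r\|_2=o(1)$. By (K1),
$$\|e\|_{H^p}^p\le t_N+o(1).$$
The function $|r|1_K$ is u.s.c., because $K$ is closed and $r|_K$ is continuous. So (2.1) gives $e^*\le|r|1_K+\sum_{j\le N}|c_j|$, and hence
$$\|e^*\|_p^p\le t_N+o(1).$$

Applying Lemma 2 to $e$ in (3.1), we get
$$\|f\|_{\rm fin}^p\le\sum_{j\le N}h_j^p\mu(B_j)+2Ct_N+o(1).$$
Let $\varepsilon\to0$, and then let $N\to\infty$. ∎

**Lemma 4.** *Let $u\ge0$ be bounded, u.s.c. and compactly supported, and let $\varepsilon>0$. There are finitely many balls $D_i$ and numbers $k_i\ge0$ such that*
$$u\le\sum_ik_i1_{D_i},\qquad\sum_ik_i^p\mu(D_i)\le\int u^p\,d\mu+\varepsilon.$$

*Proof.* The l.s.c. functions $u_\delta(x)=\sup_{d(x,y)<\delta}u(y)$ decrease to $u$ as $\delta\downarrow0$. Fix $\delta$ such that $\int u_\delta^p\le\int u^p+\varepsilon/2$, and let $\gamma>0$.

Consider the balls centred in $\operatorname{supp}u$ that have radius less than $\delta/2$ and whose bounding spheres are null. At each centre, the last condition excludes only countably many radii. By Vitali's covering theorem for doubling measures [He, Theorem 1.6], a countable disjoint subfamily covers almost all of $\operatorname{supp}u$.

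Choose finitely many of these balls, $D_1,\dots,D_m$, that cover $\operatorname{supp}u$ up to measure less than $\gamma$. Removing the corresponding open balls from $\operatorname{supp}u$ leaves a compact set $Z$ with $\mu(Z)<\gamma$. Put $k_i=\sup_{D_i}u$. Then $k_i\le u_\delta$ on $D_i$, so
$$\sum_{i\le m}k_i^p\mu(D_i)\le\int u_\delta^p\,d\mu.$$

For small $\rho$, the $\rho$-neighbourhood of $Z$ has measure less than $\gamma$. Take a maximal $\rho$-separated subset $\{z_l\}$ of $Z$. The finitely many balls $B(z_l,\rho)$ cover $Z$, and the balls $B(z_l,\rho/3)$ are disjoint. By doubling, $\sum_l\mu(B(z_l,\rho))\le C\gamma$.

Add the balls $B(z_l,\rho)$ to the family, each with height $\sup u$. Their contribution to the sum is at most $C\gamma(\sup u)^p$, which is less than $\varepsilon/2$ for small $\gamma$. ∎

**Proof of Theorem A.** For a finite decomposition we have $f^*\le W$, so the integral in (1.2) vanishes. Hence the infimum is at most $\|f\|_{\rm fin}^p$.

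Conversely, take any decomposition of $f$ and any $\varepsilon>0$. Replace each $B_j$ by a concentric ball $B_j'$ of strictly larger radius, so that the total cost increases by less than $\varepsilon$. This is possible because $r\mapsto\mu(B(x,r))$ is right continuous. Let $O_j$ be the open ball corresponding to $B_j'$, so that $B_j\subset O_j\subset B_j'$.

The functions
$$u_N=\Big(f^*-\sum_{j\le N}h_j1_{O_j}\Big)_+$$
are bounded, u.s.c. and compactly supported. They decrease to a limit that is at most $(f^*-W)_+$. Choose $N$ such that
$$\int u_N^p\,d\mu\le\int(f^*-W)_+^p\,d\mu+\varepsilon.$$

Apply Lemma 4 to $u_N$. Adjoin the resulting balls $D_i$ and heights $k_i$ to the decomposition, each with the zero function as its term. Since
$$|f|\le f^*\le\sum_{j\le N}h_j1_{B_j'}+\sum_ik_i1_{D_i}\quad\text{a.e.},$$
Proposition 3 applies to the new decomposition. It gives
$$\|f\|_{\rm fin}^p\le\sum_jh_j^p\mu(B_j)+\int(f^*-W)_+^p\,d\mu+3\varepsilon.$$
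This proves (1.2).

By Lemma 1, $(f^*-W)_+\le f^*-|f|$ a.e. for every decomposition. This gives the upper bound in (1.3). The lower bound follows from Lemma 1 and the definitions. ∎

## 4. Proofs of Corollary B and Theorem C

**Lemma 5.** *If $f\in F$ and the $f_k$ satisfy (2.5), then $\|f-f_k\|_{\rm fin}\to\|\omega f\|_p$.*

*Proof.* Put $g_k=f-f_k$. By (2.2), $\omega g_k=\omega f$ and $|g_k^*-\omega f|\le|g_k|$. Hence $\|g_k^*\|_p\to\|\omega f\|_p$. By (1.3),
$$\|g_k^*\|_p^p\le\|g_k\|_{\rm fin}^p\le\|g_k\|_{H^p}^p+\|g_k^*\|_p^p,$$
and $\|g_k\|_{H^p}\to0$. ∎

We need two more observations. First, $X$ contains a compact nowhere dense set $K_0$ of positive measure. To obtain one, remove from a ball a sequence of open balls with dense centres and small total measure.

Second,
$$\omega g\ge|g|\ \text{ a.e., if }g\in L^\infty\text{ vanishes off a closed nowhere dense set}.\tag{4.1}$$
Indeed, such a $g$ vanishes on a subset of positive measure of every ball.

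In particular, if $D$ is a ball containing $K_0$, then $1_{K_0}-\Pi_D1_{K_0}$ belongs to $F\setminus\mathcal R$.

**Proof of Corollary B.**

(1) In both cases $f^*=|f|$ a.e., by (2.3) or (2.1). Now apply (1.3).

(2) If $f\in V$, then $f-f_k\in V$ and $\|f-f_k\|_{H^p}\to0$. So $\|f-f_k\|_{\rm fin}\to0$, and Lemma 5 gives $\omega f=0$.

(3) Suppose that $\alpha,\beta\ge0$ and
$$\|g\|_{\rm fin}^p\le\alpha\|g\|_{H^p}^p+\beta\big\|g^*-|g|\big\|_p^p\qquad(g\in F).$$
Taking a nonzero $g\in F_c$ gives $\alpha\ge1$. Next take $g=f-f_k$ with $f\in F\setminus\mathcal R$, and let $k\to\infty$. By (2.3) and Lemma 5, $\|\omega f\|_p^p\le\beta\|\omega f\|_p^p$, so $\beta\ge1$. ∎

**Proof of Theorem C.** Since $\|\cdot\|_Y^p$ is subadditive, $\|Tf\|\le A\|f\|_{\rm fin}$ on $F$. By Corollary B and the density of $F_c$, the restriction $T|_{F_c}$ extends to an operator $\widetilde T:H^p\to Y$ of norm at most $A$.

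Put $S=T-\widetilde T|_F$. For $f\in F$ and $f_k$ as in (2.5),
$$Sf=\lim_kT(f-f_k).$$
Lemma 5 then gives $\|Sf\|\le A\|\omega f\|_p$.

In any splitting as in the statement, $S$ vanishes on $F_c$. This determines $\widetilde T$, and proves uniqueness. Likewise, any bounded extension of $T$ agrees with $\widetilde T$ on $F_c$, hence everywhere. The converse assertion follows from (2.3). ∎

**The completion of $F$.** Theorem C gives a concrete isometric description of the summands of the completion $\widehat F$ of $(F,\|\cdot\|_{\rm fin})$; compare [RV]. Let $J:\widehat F\to H^p$ be the natural contraction, and apply Theorem C to the inclusion $T:F\to\widehat F$.

Then $J\widetilde T=I$ on $F_c$, hence on $H^p$. So $\widetilde T$ is an isometric embedding, and $I-\widetilde TJ$ is a projection onto $\ker J$. This projection agrees with $S$ on $F$, and $\|Sf\|=\|\omega f\|_p$ by Lemma 5. Therefore
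$$\widehat F=\widetilde T(H^p)\oplus\ker J,$$
and $\ker J$ is isometric to the completion of $F/\mathcal R$ under $\|\omega f\|_p$.

## 5. Proof of Theorem D

### 5.1 A counterexample with values in $L^p$

**Proposition 6.** *There is a linear map $L:L^\infty(X)\to L^\infty(X)$ such that*

* *$|Lf|\le\omega f$ a.e. for every $f$;*
* *$Lf=f$ whenever $f$ vanishes off a closed nowhere dense set.*

*On $\mathbb R^n$, $L$ can be chosen to commute with all translations and dilations.*

*Proof.* We first work with real functions. We use the Hahn–Banach–Kantorovich theorem [AB, Chapter 1]. It states that a linear map from a subspace into a Dedekind complete vector lattice, dominated by a sublinear map defined on the whole space, has a linear extension with the same domination.

The lattice $L^\infty_{\mathbb R}$ is Dedekind complete, and $\omega:L^\infty_{\mathbb R}\to L^\infty_{\mathbb R}$ is sublinear. The functions that vanish off some closed nowhere dense set form a subspace. On this subspace the identity is dominated by $\omega$, by (4.1). So the identity extends to a linear map $L$ with $Lf\le\omega f$. Replacing $f$ by $-f$ gives $|Lf|\le\omega f$.

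On $\mathbb R^n$, let $\mathcal K$ be the set of all real linear maps with the two required properties. It is a nonempty closed convex subset of $\prod_f[-\omega f,\omega f]$, where each order interval carries the weak* topology. Hence $\mathcal K$ is compact.

Translations and dilations are weak* continuous, commute with $\omega$, and preserve closed nowhere dense sets. They therefore act on $\mathcal K$ by conjugation, as continuous affine maps. By the Markov–Kakutani theorem, the elements fixed by all translations form a nonempty compact convex set. Dilations preserve this set, because they normalise the translation group. A second application of the theorem gives an element fixed by both groups.

Finally, extend $L$ complex linearly. For each $\zeta$ in a countable dense subset of the unit circle,
$$\operatorname{Re}(\zeta Lf)=L(\operatorname{Re}\zeta f)\le\omega(\operatorname{Re}\zeta f)\le\omega f\quad\text{a.e.}$$
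Thus $|Lf|\le\omega f$ for complex $f$ as well. ∎

By (2.3), $\|La\|_p\le2$ for every atom $a$. The map $L$ vanishes on $F_c$, which is dense in $H^p$, but
$$L(1_{K_0}-\Pi_D1_{K_0})=1_{K_0}\ne0.$$
So $L|_F$ has no bounded extension from $H^p$ to $L^p$.

### 5.2 The criterion for $p$-normable targets

We may assume that $Y$ is a $p$-Banach space. Both $L^p(X)$ and $L^p(K_0)$ are isometric to $L^p(0,1)$, by a change of density and the isomorphism theorem for nonatomic standard probability spaces.

*Condition (2) is necessary.* Let $U:L^p(K_0)\to Y$ be bounded and nonzero. Choose a bounded function $g$ supported in $K_0$ with $Ug\ne0$. Define
$$Tf=U\big((Lf)|_{K_0}\big),\qquad f\in F.$$
This map is uniformly bounded on atoms and vanishes on $F_c$. However, $T(g-\Pi_Dg)=Ug\neq0$ for a ball $D\supset K_0$. So $T$ has no bounded extension to $H^p$.

*Condition (2) is sufficient.* Suppose that $T:F\to Y$ is bounded by $A$ on atoms and has no bounded extension. Then the map $S$ of Theorem C satisfies $Sf_0\ne0$ for some $f_0\in F$.

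Extend $S$ to all bounded compactly supported functions $g$ by setting $Sg=S(g-\theta)$, where $\theta\in C_c(X)$ is chosen so that $g-\theta\in F$. Such a $\theta$ exists by (2.4). The value does not depend on $\theta$, because $S$ vanishes on $F_c$. The extension is linear and still satisfies $\|Sg\|\le A\|\omega g\|_p$.

For $\varphi\in C_c(X)$, put $U\varphi=S(\varphi f_0)$. By (2.2),
$$\|U\varphi\|\le A\|\varphi\,\omega f_0\|_p\le2A\|f_0\|_\infty\|\varphi\|_p.$$
So $U$ extends to a bounded operator $L^p(X)\to Y$. It is nonzero, as we see by taking $\varphi=1$ on $\operatorname{supp}f_0$. Hence (2) fails.

### 5.3 Necessity of $p$-normability on $\mathbb R^n$

If $\|\sum y_i\|^p\le C\sum\|y_i\|^p$ for all finite families in $Y$, then
$$y\mapsto\inf\Big\{\Big(\sum\|y_i\|^p\Big)^{1/p}:y=\sum y_i\Big\}$$
is an equivalent quasi-norm with subadditive $p$-th power. Suppose that $Y$ is not $p$-normable, so that no such $C$ exists. Concatenating finite families, we obtain unit vectors $y_1,y_2,\dots$ such that the finite sums $\sum\lambda_ky_k$ with $\sum|\lambda_k|^p\le1$ form an unbounded set.

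Let $a_0\ne0$ be a smooth atom supported in the unit ball, and put $\psi_0=\overline{a_0}/\|a_0\|_2^2$. For $k\ge1$, let $a_k$ and $\psi_k$ be their translates by $4^ke_1$. Define
$$Tf=\sum_{k\ge1}\Big(\int f\psi_k\Big)y_k,\qquad f\in F.$$
The sum is finite for each $f$, and $Ta_k=y_k$. Since $\|\sum\lambda_ka_k\|_{H^p}^p\le\sum|\lambda_k|^p$, the map $T$ has no bounded extension.

It remains to show that $T$ is uniformly bounded on atoms. Let $a$ be an atom associated with a ball of radius $R$. This ball meets at most $C\log(2+R)$ of the supports of the $\psi_k$. Moreover,
$$\Big|\int a\psi_k\Big|\le\begin{cases}CR^{-n/p},&R\ge1,\\ CR^{s+1+n-n/p}\le C,&R\le1.\end{cases}$$
The second bound follows from Taylor's formula and the vanishing moments of $a$.

Grouping terms in pairs, the quasi-triangle inequality gives $\|\sum_{i=1}^mz_i\|\le Cm^\gamma\max_i\|z_i\|$ for some $\gamma$ depending on $Y$. Therefore
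$$\|Ta\|\le C\,(\log(2+R))^\gamma(1+R)^{-n/p}\le C.$$
This completes the proof of Theorem D. ∎

### 5.4 Lebesgue targets

Let $Y$ be a $t$-Banach space with $p<t\le1$. Then $Y$ satisfies (1). It also satisfies (2), by the following classical argument. If $U:L^p(0,1)\to Y$ is bounded, split a measurable set $E$ into $m$ parts of equal measure. This gives
$$\|U1_E\|^t\le\|U\|^t\,m^{1-t/p}\to0,$$
so $U=0$.

Thus $L^r$ has the extension property when $p<\min(1,r)$. In the remaining cases it does not:

* If $r<p$, disjointly supported unit vectors show that $L^r$ fails (1).
* If $r=p$, then $L^r$ contains $L^p(0,1)$ and fails (2).
* If $p=1$, rank-one operators show that every nonzero space fails (2).

## 6. Two extensions

### 6.1 Arbitrary measure spaces

Let $p=1$. Let $(X,\mu)$ be any measure space, and let $\mathcal B$ be any family of sets of finite positive measure. Let $F$ be the span of the bounded functions of integral zero that are supported in a member of $\mathcal B$. Define decompositions and $\|\cdot\|_{\rm fin}$ as before, with $B_j\in\mathcal B$ and convergence in $L^1$.

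**Theorem E.** *For every $f\in F$, the norm $\|f\|_{\rm fin}$ equals the infimum of $\sum_jh_j\mu(B_j)$ over all finite or infinite decompositions of $f$ such that $|f|\le W_N$ a.e. for some finite $N$.*

The idea of splitting a functional on $F$ into regular and singular parts comes from [RV] and [MM].

*Proof.* Finite decompositions satisfy the condition. So it suffices to bound $\|f\|_{\rm fin}$ by the cost of a decomposition with $|f|\le W_N$.

By the Hahn–Banach theorem, there is a functional $\Lambda$ on $(F,\|\cdot\|_{\rm fin})$ of norm at most $1$ with $\Lambda f=\|f\|_{\rm fin}$. Extend it algebraically to $L^\infty(X)$.

On the functions of integral zero in $L^\infty(B_j)$, the functional $\Lambda$ has norm at most $\mu(B_j)$. A norm-preserving extension from this hyperplane differs from $\Lambda$ by a multiple of the integral. So there are constants $c_j$ such that
$$\Big|\Lambda g-c_j\int g\,d\mu\Big|\le\mu(B_j)\|g\|_\infty\qquad(g\in L^\infty(B_j)).\tag{6.1}$$
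In particular, $\Lambda$ is bounded on $L^\infty(U_m)$ for each $m$, where $U_m=B_1\cup\dots\cup B_m$.

By the Yosida–Hewitt theorem [YH], on $L^\infty(U_m)$ we can write uniquely
$$\Lambda=\varphi\,d\mu+\sigma,$$
with $\varphi$ integrable and $\sigma$ purely finitely additive. Total variation is additive for such splittings. By uniqueness, the splittings for different $m$ are compatible. Thus (6.1) says
$$\int_{B_j}|\varphi-c_j|\,d\mu+|\sigma|(B_j)\le\mu(B_j).\tag{6.2}$$

Let $\tau_k$ be the nearest-point projection of $\mathbb C$ onto the disc $\{|z|\le k\}$. It is bounded and $1$-Lipschitz. Since $\sum b_j$ converges in $L^1$ and $\int b_j=0$,
$$\Big|\int f\,\tau_k(\varphi)\,d\mu\Big|=\Big|\sum_j\int b_j\big(\tau_k(\varphi)-\tau_k(c_j)\big)d\mu\Big|\le\sum_jh_j\int_{B_j}|\varphi-c_j|\,d\mu.$$
The function $f\varphi$ is integrable, because $f$ is bounded and vanishes off $U_N$. By dominated convergence, the same bound holds for $|\int f\varphi\,d\mu|$.

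Finally, $|f|\le W_N$ gives
$$\Big|\int f\,d\sigma\Big|\le\sum_{j\le N}h_j|\sigma|(B_j).$$
Adding the two bounds and using (6.2), we obtain $\|f\|_{\rm fin}=\Lambda f\le\sum_jh_j\mu(B_j)$. ∎

### 6.2 Hardy spaces built on function lattices

We return to settings (E) and (M). Let $Z$ be a quasi-Banach function lattice on $X$ that contains the indicators of balls. Assume that its quasi-norm is absolutely continuous, so that dominated convergence holds in $Z$. For $0<\vartheta\le1$, put
$$\|f\|_{Z,\rm fin}=\inf\Big\|\Big(\sum_jh_j^\vartheta1_{B_j}\Big)^{1/\vartheta}\Big\|_Z,$$
where the infimum is over finite decompositions. Known generalisations of (1.1), such as that in [YHYY], compare this quantity with a Hardy quasi-norm on continuous functions. Any such comparison extends to all of $F$ as follows.

**Proposition 7.** *Let $\|\cdot\|_H$ be a quasi-norm on $F$. Suppose that $\|f\|_H\le C\|f\|_{Z,\rm fin}$ on $F$, and that $\|f\|_{Z,\rm fin}\le C\|f\|_H$ on $F_c$. Then*
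$$\|f\|_{Z,\rm fin}\approx\|f\|_H+\|f^*\|_Z\qquad(f\in F).$$

*Proof.* Every finite decomposition satisfies $f^*\le W\le(\sum h_j^\vartheta1_{B_j})^{1/\vartheta}$. Together with the first hypothesis, this gives the lower bound.

For the upper bound, take $g\in F_c$ as in the proof of Lemma 2. Bounded overlap gives $\|f-g\|_{Z,\rm fin}\le C\|m_{3\delta}\|_Z$. The two hypotheses then yield
$$\|f\|_{Z,\rm fin}\le C\big(\|f-g\|_{Z,\rm fin}+\|g\|_H\big)\le C\big(\|m_{3\delta}\|_Z+\|f\|_H\big).$$
Let $\delta\to0$. ∎

## References

[AB] C. D. Aliprantis and O. Burkinshaw, *Positive Operators*, Springer, 2006.

[B] M. Bownik, Boundedness of operators on Hardy spaces via atomic decompositions, *Proc. Amer. Math. Soc.* 133 (2005), 3535–3542.

[BLYZ] M. Bownik, B. Li, D. Yang and Y. Zhou, Weighted anisotropic Hardy spaces and their applications in boundedness of sublinear operators, *Indiana Univ. Math. J.* 57 (2008), 3065–3100.

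[CW] R. R. Coifman and G. Weiss, Extensions of Hardy spaces and their use in analysis, *Bull. Amer. Math. Soc.* 83 (1977), 569–645.

[GLY] L. Grafakos, L. Liu and D. Yang, Maximal function characterizations of Hardy spaces on RD-spaces and their applications, *Sci. China Ser. A* 51 (2008), 2253–2284.

[He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[HH] Z. He, Y. Han, J. Li, L. Liu, D. Yang and W. Yuan, A complete real-variable theory of Hardy spaces on spaces of homogeneous type, *J. Fourier Anal. Appl.* 25 (2019); arXiv:1803.10394.

[HL] *Real-variable theory of Hardy–Lorentz spaces on quasi-ultrametric spaces of homogeneous type with reverse-doubling property*, arXiv:2604.02822 (2026), §5.2.2.

[Ky] L. D. Ky, New Hardy spaces of Musielak–Orlicz type and boundedness of sublinear operators, *Integral Equations Operator Theory* 78 (2014); arXiv:1103.3757.

[MM] G. Mauceri and S. Meda, Equivalence of norms on finite linear combinations of atoms, *Math. Z.* 269 (2011); arXiv:0910.5313.

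[MSV] S. Meda, P. Sjögren and M. Vallarino, On the $H^1$–$L^1$ boundedness of operators, *Proc. Amer. Math. Soc.* 136 (2008), 2921–2931.

[MTW] Y. Meyer, M. H. Taibleson and G. Weiss, Some functional analytic properties of the spaces $B_q$ generated by blocks, *Indiana Univ. Math. J.* 34 (1985), 493–515.

[RV] F. Ricci and J. Verdera, Duality in spaces of finite linear combinations of atoms, *Trans. Amer. Math. Soc.* 363 (2011), 1311–1323.

[YH] K. Yosida and E. Hewitt, Finitely additive measures, *Trans. Amer. Math. Soc.* 72 (1952), 46–66.

[YHYY] X. Yan, Z. He, D. Yang and W. Yuan, Hardy spaces associated with ball quasi-Banach function spaces on spaces of homogeneous type: characterizations of maximal functions, decompositions, and dual spaces, arXiv:2110.02589.

[YZ] D. Yang and Y. Zhou, A boundedness criterion via atoms for linear operators in Hardy spaces, *Constr. Approx.* 29 (2009), 207–218.
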